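\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\J}{{\cal J}}
\newcommand{\F}{{\cal F}}
\newcommand{\Ham}{{\cal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\result}[2]{\begin{quote}{\bf (#1)} {\it #2}\end{quote}}

\title{MultiHamiltonian Formulations of the Bateman and Universal Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, near generic field configurations, all local Hamiltonian operators of any order that are preserved by the hierarchy of the Universal Field Equation in any dimension. They are mutually compatible, and every local operator compatible with a certain three of them is one of them. For the Bateman equation they form the unique maximal compatible, translation-invariant extension of the known Dubrovin--Novikov structures. All local conservation laws are found.
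\end{abstract}

\section{Introduction}

The equation
\begin{equation}
\phi_x^2\phi_{tt}-2\phi_x\phi_t\phi_{xt}+\phi_t^2\phi_{xx}=0 \label{bate}
\end{equation}
goes back to Bateman's work on fluid motion \cite{bate}. Fairlie, Govaerts and Morozov \cite{fgm} recognised it as the case $n=1$ of the {\it Universal Field Equation}
\begin{equation}
\det\begin{pmatrix}0&\phi_\nu\\ \phi_\mu&\phi_{\mu\nu}\end{pmatrix}=0, \label{ufe}
\end{equation}
where $\mu,\nu$ label derivatives with respect to $t,x^1,\dots,x^n$. Mulvey \cite{mul} wrote (\ref{bate}) as a two-component evolution system, found a compatible pair of first-order Hamiltonian operators for it, and computed the first few charges.

Equation (\ref{ufe}) has an evolution form for every $n$. Write $y=x^n$, let $a,b$ run from $1$ to $n-1$ and $i,j$ from $1$ to $n$, and sum over repeated indices. Put
\begin{gather}
z^a=\phi_a/\phi_y,\qquad z^n=v=\phi_t/\phi_y,\qquad T_a=D_a-z^aD_y,\qquad S_{ab}=T_az^b,\nonumber\\
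s=\det S,\qquad c^a=(S^{-1})^{ab}T_bv,\qquad \sigma=v_y-c^az^a_y .
\end{gather}
For $n=1$ this means $s=1$ and $\sigma=v_y$. Where $\phi_ys\neq0$, (\ref{ufe}) is equivalent to
\begin{equation}
\phi_t=v\phi_y,\qquad v_t=vv_y+c^aT_av. \label{evol}
\end{equation}
To see this, set $z^t=v$ and $T_t=D_t-vD_y$. For each $\mu\ne y$, subtract $z^\mu$ times row $y$ from row $\mu$, and do the same with the columns. Only $\phi_y$ survives in the border, and the entries with $\mu,\nu\neq y$ become the symmetric matrix $\phi_yT_\mu z^\nu$. The determinant is therefore $-\phi_y^{n+2}s\,(v_t-vv_y-c^aT_av)$.

Fairlie and Govaerts \cite{fg} linearised (\ref{ufe}) by a Legendre transform. We need a version of their transform that acts on arbitrary fields $(\phi,v)$ at one instant, with no equation imposed. Replacing $D_a$ by $T_a$ in the Jacobian matrix shows that
\begin{equation}
W=\det(D_jz^i)=s\sigma .
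\end{equation}
Call a configuration {\it generic} if $\phi_ys\sigma\neq0$. The $z^i$ are then local coordinates, and we regard
\begin{equation}
Y=y+z^ax^a,\qquad \Phi=\phi
\end{equation}
as functions of $z$. Subscripts on $Y$ and $\Phi$ denote $z$-derivatives. Since $d\phi=\phi_y(dy+z^adx^a)$, we have
\begin{equation}
dY=\phi_y^{-1}d\Phi+x^adz^a. \label{dY}
\end{equation}
From $T_a\phi=0$ we get $\Phi_a=-c^a\Phi_v$, and then $\phi_y=\Phi_iz^i_y=\sigma\Phi_v$. Thus $\Phi_v=\phi_y/\sigma$ and $Y_v=1/\sigma$, and the inverse transform is
\begin{equation}
x^a=Y_a-\Phi_aY_v/\Phi_v,\qquad y=Y-z^ax^a,\qquad \phi=\Phi,\qquad v=z^n. \label{inv}
\end{equation}
Conversely, take any $Y,\Phi$ with $Y_v\Phi_v\ne0$ for which the functions $x^i(z)$ in (\ref{inv}) are local coordinates. Then $dy+z^adx^a=(Y_v/\Phi_v)\,d\Phi$, so $\phi_a/\phi_y=z^a$ and the two constructions are mutually inverse. Hence $z$ and the derivatives of $w=(Y,\Phi)$ are unconstrained coordinates on the space of generic jets.

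Now let $\delta\phi,\delta v$ be variations at fixed $x$, and $\delta Y,\delta\Phi$ the corresponding variations at fixed $z$. Varying $\phi=\Phi(z)$ and $y+z^ax^a=Y(z)$, and using (\ref{dY}), gives
\[
\delta\phi=\delta\Phi+\Phi_i\,\delta z^i,\qquad \Phi_i\,\delta z^i=-\phi_y\,\delta Y .
\]
Since $\delta z^a=\phi_y^{-1}T_a\delta\phi$, these relations say that
\begin{equation}
\begin{pmatrix}\delta\phi\\ \delta v\end{pmatrix}=M\begin{pmatrix}\delta Y\\ \delta\Phi\end{pmatrix},\qquad
M=\begin{pmatrix}1&0\\ \Lambda&1\end{pmatrix}\begin{pmatrix}-\phi_y&1\\ -\sigma&0\end{pmatrix},\qquad
\Lambda=\frac{c^a}{\phi_y}T_a. \label{M}
\end{equation}
Both $M$ and $M^{-1}$ are differential operators. Using $T_a\phi_y=\phi_yz^a_y$, we find that $M$ sends $(-v,0)$ to the right-hand side of (\ref{evol}). So (\ref{evol}) becomes
\begin{equation}
Y_t=-v,\qquad \Phi_t=0. \label{lin}
\end{equation}

Our purpose is to replace the search for individual Hamiltonian structures by a classification, with no bound on the order or the dimension. The main result is statement (A) of Section 2. Statements (B) and (C) supply the Hamiltonians and the conservation laws, and (D) in Section 3 locates the known structures of (\ref{bate}) in the classification. We use the formal variational calculus of \cite{olver}.

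\section{Hamiltonian Analysis}

Several Hamiltonian descriptions have followed that of \cite{mul}. Vergallo and Ferapontov \cite[Section 4.1]{vf} gave a family of Dubrovin--Novikov operators for Mulvey's system, depending on three functions of one variable; see \cite{lpg} for non-diagonalisable systems in general. Nutku \cite{nut} found infinite families, in two and in more dimensions, for the closely related homogeneous Monge--Amp\`ere equation. Third-order operators with derivatives in the denominators occur in the work of Olver and Nutku \cite{on}, and Turhan \cite{tur} found compatible families of orders one and three for the scalar equation $v_t=vv_x$. These results construct operators of prescribed form. We prescribe no form, and prove that our list is complete.

Everything below is local. We work on a box in the jet coordinates $(z,w,w_i,\dots)$, inside the generic region. Operators are differential operators of finite order whose coefficients are smooth functions of the independent variables and of finitely many derivatives of the fields. Functionals are densities modulo total divergences. A skew-adjoint operator $\J$ defines the bracket $\{F,G\}=\int\delta F\cdot\J\delta G\,dx$, and it is Hamiltonian if the Jacobi identity holds. Two skew-adjoint operators are {\it compatible} if the mixed term in the Jacobi expression of their sum vanishes.

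We first transport brackets between the two sets of variables; for one space dimension compare \cite{olv88,mok,lov}. Let $\pd_i$ be the total $z$-derivatives, obtained from the $D_j$ by inverting the matrix $(D_jz^i)$, and write $\pd_v=\pd_n$. The rule $\rho\,dz=W\rho\,dx$ identifies the functionals in the two pictures, because total divergences correspond to exact forms in both. Since $\delta W=W\pd_i(\delta z^i)$, the variation of $W\rho$ at fixed $x$ is
\begin{equation}
W\left(\delta\rho|_z+\pd_i(\rho\,\delta z^i)\right). \label{var}
\end{equation}
So the flow $w_\tau=k$ and the flow $(\phi,v)_\tau=Mk$ act identically on functionals. It follows that $\delta_zF=W^{-1}M^\dagger\delta_xF$, where $\dagger$ is the adjoint with respect to $dx$. The bracket of an operator $P$ in the $z$-picture is therefore the bracket of
\begin{equation}
\J[P]=M\,P\,W^{-1}M^\dagger \label{JP}
\end{equation}
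in the $x$-picture. As $M$ is invertible, this is a bijection between skew-adjoint operators. It respects the Jacobi identity, compatibility, involution and invariance under a flow, all of which are properties of the brackets alone.

Call $P$ {\it field-independent} if its coefficients depend on $z$ only, and define
\begin{equation}
\F=\{\J[P]:\ P\mbox{ is skew-adjoint and field-independent}\}.
\end{equation}
Field-independent skew-adjoint operators are Hamiltonian \cite[Section 7.1]{olver}, and they form a linear space. Hence all members of $\F$ are Hamiltonian and any two are compatible. None depends explicitly on $x$.

The simplest members come from $P=g(z)\ep$, where $\ep=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The second factor of $M$ has determinant $\sigma$, so
\begin{equation}
\J[g\ep]=\begin{pmatrix}0&g/s\\ -g/s&\Lambda\circ(g/s)-(g/s)\Lambda^\dagger\end{pmatrix}. \label{Jg}
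\end{equation}
These are the counterparts for (\ref{ufe}) of Nutku's local operators. For functions $\alpha(z)$ and $\beta(z)$ put
\begin{equation}
\Ham[\alpha,\beta]=\int(\alpha+\beta\phi_y)\,s\,dx=\int(\alpha Y_v+\beta\Phi_v)\,dz. \label{H}
\end{equation}
This functional is linear in $w$, with gradient $-(\alpha_v,\beta_v)$. Under $\J[\ep]$ it generates the flow
\begin{equation}
w_\tau=(-\beta_v,\alpha_v),\qquad\mbox{for which}\qquad \phi_\tau=\alpha_v+\beta_v\phi_y. \label{flows}
\end{equation}
Such characteristics, homogeneous of degree zero or one in the first derivatives, were shown to be symmetries in \cite{mul2}. Equation (\ref{evol}) itself has the Hamiltonian $\frac12\int v^2\phi_ys\,dx$.

The Lenard--Magri relation $\J[\ep]\,\delta\Ham'=\J[z^i\ep]\,\delta\Ham$ multiplies the gradient by $z^i$. Starting from the gradients $(1,0)$ and $(0,1)$, we obtain the charges (\ref{H}) and flows (\ref{flows}) in which $\alpha_v$ and $\beta_v$ are polynomials. We call these the {\it hierarchy}. We shall use only the following {\it spanning property}: the gradients of the charges are field-independent, and at each point their jets of any given order span all jets of ${\mathbb R}^2$-valued functions of $z$; the same is true of the flows.

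We can now state the classification. The Jacobi identity is not among its hypotheses.

\result{A}{For any $n\ge1$ and any skew-adjoint $2\times2$ operator $\J$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\J$ belongs to $\F$;
\item[(ii)] the charges of the hierarchy are in involution with respect to $\J$;
\item[(iii)] every flow of the hierarchy preserves the bracket of $\J$;
\item[(iv)] $\J$ is compatible with the three operators $\J[\ep]$, $\J[\ep\pd_v^2]$ and $\J[\ep\pd_v^4]$.
\end{enumerate}}

For the proof, write $\J=\J[Q]$. Given a function $\gamma(z)$, let $Q'[\gamma]$ be the derivative of $Q$ along $w\mapsto w+\tau\gamma$. Its coefficients are linear in a finite jet of $\gamma$. On a box, (i) holds if and only if $Q'[\gamma]=0$ for all $\gamma$.

The bracket of two charges with gradients $h$ and $k$ has density $h\cdot Qk$. If (i) holds, this is a function of $z$ alone and so a divergence, which gives (ii). Conversely, (ii) says that the Euler expression of $h\cdot Qk$ vanishes. That expression is bilinear in finite jets of $h$ and $k$, so by the spanning property it vanishes for all smooth $h(z)$ and $k(z)$. Thus $\int h\cdot Q'[\gamma]k\,dz=0$ for all compactly supported $h,k,\gamma$, and (i) follows.

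A field-independent flow $w_\tau=\gamma$ commutes with the variational derivative. Its failure to be a derivation of the bracket is therefore $\int\delta F\cdot Q'[\gamma]\,\delta G\,dz$. A skew-adjoint operator is determined by its bracket, so (iii) says that $Q'[\gamma]=0$ for all flows of the hierarchy. By the spanning property this is equivalent to (i).

We already know that (i) implies (iv). For the converse we use the polarised form of the Jacobi criterion \cite[Section 7.1]{olver}: $Q$ is compatible with a field-independent skew-adjoint $P$ if and only if
\begin{equation}
\int\left(h_1\cdot Q'[Ph_3]h_2+h_2\cdot Q'[Ph_1]h_3+h_3\cdot Q'[Ph_2]h_1\right)dz=0 \label{compat}
\end{equation}
on every field configuration and for all compactly supported $h_1,h_2,h_3$. Take $P=\ep$, and let $\theta_l$ be the term of (\ref{compat}) that has $h_l$ inside the square bracket. Let $\xi_l$ be the operation on trilinear forms that replaces $h_l$ by $\pd_vh_l$. These three operations commute, and (iv) reads
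\[
\xi_1^{2r}\theta_1+\xi_2^{2r}\theta_2+\xi_3^{2r}\theta_3=0,\qquad r=0,1,2.
\]
Apply $\xi_1^2\xi_2^2$ to the first equation and $-(\xi_1^2+\xi_2^2)$ to the second, and add the results to the third. This eliminates $\theta_1$ and $\theta_2$, leaving
\begin{equation}
(\xi_3^2-\xi_1^2)(\xi_3^2-\xi_2^2)\,\theta_3=0. \label{vdm}
\end{equation}
Every trilinear form in question can be written uniquely as $\int h_1\cdot U(h_2,h_3)\,dz$, with $U$ a bidifferential operator. The symbol of $U$ is a polynomial in two covectors, whose $v$-components we call $\eta_2$ and $\eta_3$. On symbols, $\xi_2$ and $\xi_3$ act as multiplication by $\eta_2$ and $\eta_3$. After integration by parts, $\xi_1$ acts as $-\eta_2-\eta_3-\pd_v$, where $\pd_v$ differentiates the coefficients and does not raise the degree. So the operator in (\ref{vdm}) multiplies the top-degree part of the symbol by
\[
\left(\eta_3^2-(\eta_2+\eta_3)^2\right)(\eta_3^2-\eta_2^2),
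\]
which is a nonzero polynomial. Hence $\theta_3=0$. Since $\ep$ is invertible, $Q'[\gamma]=0$ for all $\gamma$. This proves (A).

A Hamiltonian flow preserves its bracket. So by (iii), $\F$ contains every operator that puts the hierarchy in Hamiltonian form. By (iv), $\F$ lies in no larger compatible family.

The three operators in (iv) cannot be replaced by those of the Lenard relations. Indeed, $g(z,\Phi)\ep$ is Hamiltonian for every function $g$, because the cyclic sum of $(h_1\cdot\ep h_2)h_3$ vanishes for vectors in the plane. These operators form a linear space containing $\ep$ and all $z^i\ep$, and they are not field-independent when $g_\Phi\ne0$.

Next we decide which members of $\F$ possess Hamiltonians.

\result{B}{Let $\J[P]\in\F$. A flow $w_\tau=k(z)$, in particular (\ref{evol}), is locally Hamiltonian for $\J[P]$ if and only if the linear system $Ph=k$ has a local smooth solution $h(z)$. The Hamiltonian can then be taken of the form (\ref{H}).}

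If $P\,\delta_zH=k$, evaluating $\delta_zH$ on any one configuration gives such an $h$. Conversely, given $h$, choose $\alpha$ and $\beta$ with $-(\alpha_v,\beta_v)=h$. This proves (B).

The system $Ph=k$ is solvable whenever $P$ involves only $\pd_v$ and has an invertible leading coefficient, for it is then an ordinary differential system with parameters. By the Cauchy--Kovalevskaya theorem, it is also solvable for analytic $k$ whenever $P$ is analytic and has a non-characteristic direction. For example, if $I$ is the unit matrix and $r$ is odd, then (\ref{evol}) is
\begin{equation}
\begin{pmatrix}\phi\\ v\end{pmatrix}_t=\J[I\pd_v^r]\;\delta\!\int\frac{v^{r+2}}{(r+2)!}\,s\,dx .
\end{equation}
The upper left entry of this operator has leading term $(1+\phi_y^2)W^{-1}\pd_v^r$. So in every dimension the Universal Field Equation has compatible Hamiltonian formulations of arbitrarily high order.

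There are also local recursion operators. The linearisation of (\ref{lin}) says that $\delta w$ is independent of $t$, and any field-independent operator $L$ preserves this property. Thus $MLM^{-1}$ is a differential recursion operator for (\ref{evol}).

We turn to the conserved quantities. An exhaustive description of this kind was obtained for a different linearisable system in \cite{obps}.

\result{C}{A functional that commutes with all charges of the hierarchy with respect to $\J[\ep]$ is of the form (\ref{H}). Up to divergences, the conserved densities of (\ref{evol}) are exactly the expressions $W\rho$, where $\rho$ is an arbitrary function of $z$ and finitely many $z$-derivatives (of order $\ge0$) of $Y+tv$ and $\Phi$. If density and flux have no explicit dependence on $x$ or $t$, then $\rho$ can be taken to involve $Y$ only through derivatives of order at least two.}

For the first assertion, let a charge have gradient $h$. The variational derivative of its bracket with $F$ is, up to sign, $(\delta_zF)'[\ep h]$. If this always vanishes, the spanning property makes $\delta_zF$ field-independent, so $F$ is linear in $w$.

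For the second, use the jets of $Y+tv$ and $\Phi$ as coordinates. By (\ref{lin}), $D_t$ becomes $\pd/\pd t$, so every $\rho$ of the stated form is conserved. Conversely, if $\pd\rho/\pd t=\pd_iG^i$, then $\rho$ differs from $\rho|_{t=t_0}$ by $\pd_i\int_{t_0}^tG^i\,dt$.

For the third, a translation of $x$ adds to $Y$ an affine function of the $z^a$. So the functions with no explicit $x$ or $t$ are those independent of $t$, $Y$ and the $Y_a$. This class is closed under the $\pd_i$, and on it $D_t=-\pd/\pd Y_v$. By (\ref{var}), the transformed density $\rho$ and flux $G^i$ lie in the class. Integrating with respect to $Y_v$, choose $\tilde G^i$ in the class with $D_t\tilde G^i=G^i$. Then $D_t(\rho-\pd_i\tilde G^i)=0$, so $\rho-\pd_i\tilde G^i$ is also independent of $Y_v$. This proves (C).

\section{The Bateman Case}

For $n=1$, the formulation in \cite{mul} uses $u=\phi_x$ and a variable $v$ with $\phi_t/\phi_x=f(v)$, where $f$ depends on the Lagrangian. From now on $v$ has this meaning, $D=D_x$, and we assume $f'\neq0$. The system and its two operators are
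\begin{gather}
u_t=D(uf),\qquad v_t=fv_x, \label{sys}\\
{\cal K}_1=\begin{pmatrix}0&D\\ D&0\end{pmatrix},\qquad
{\cal K}_2=\begin{pmatrix}mD+Dm&Df\\ fD&0\end{pmatrix},
\end{gather}
with $m$ a constant multiple of $v^{-2}$. Products in an operator denote composition. The classification can be carried out directly in these variables, which allows operators that are not local in $\phi$.

Where $v_x\ne0$, take $z=v$ as independent variable and $w=(X,R)=(x,u/v_x)$ as fields, and put $\pd=v_x^{-1}D$. The inverse transform is $x=X$, $u=R/X_v$. Variations are related by $\delta v=-v_x\delta X$ and $\delta u=v_x\delta R-D(u\,\delta X)$, so
\begin{equation}
M=\begin{pmatrix}-Du&v_x\\ -v_x&0\end{pmatrix},\qquad W=v_x .
\end{equation}
Again $M^{-1}$ is a differential operator, and (\ref{sys}) becomes $X_t=-f$, $R_t=0$. Write $P=\left(\begin{smallmatrix}B&A\\-A^*&C\end{smallmatrix}\right)$, where $*$ is the adjoint with respect to $dv$. Formula (\ref{JP}) gives
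\begin{equation}
\J[P]=\begin{pmatrix}-Du(Bu\pd+A)+v_x(C-A^*u\pd)&\ \ DuB+v_xA^*\\ -v_x(Bu\pd+A)&v_xB\end{pmatrix}. \label{J2}
\end{equation}
The family $\F$ now consists of the operators (\ref{J2}) in which $A,B,C$ are polynomials in $\pd$ with coefficients depending on $v$, and $B,C$ are skew-adjoint.

Take $B=0$, $A=-a\pd-b$ and $C=m\pd+\pd m$, with arbitrary functions $a,b,m$ of $v$. Then (\ref{J2}) becomes
\begin{equation}
\begin{pmatrix}(m+ub)D+D(m+ub)&\ \ Da-bv_x\\ aD+bv_x&0\end{pmatrix}. \label{DN}
\end{equation}
In the variable $-1/u$, these are the operators of \cite{vf}. They include ${\cal K}_1$ ($a=1$, $b=m=0$) and ${\cal K}_2$ ($a=f$, $b=0$). A member of $\F$ outside (\ref{DN}) is given by $B=C=\pd$, $A=0$:
\begin{equation}
\begin{pmatrix}D-DRDRD&DRD\\ -DRD&D\end{pmatrix},\qquad R=\frac{u}{v_x}.
\end{equation}
It produces (\ref{sys}) from the Hamiltonian $\int G(v)\,dx$ with $G''=f$.

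The charge with gradient $(p(v),q(v))$ has density $uq-\int^vp$. In these terms, the Lenard relation for ${\cal K}_1$ and ${\cal K}_2$ is
\[
q_{l+1}'=fq_l',\qquad p_{l+1}'=(fp_l)'-Cq_l ,
\]
and the flow under ${\cal K}_1$ is $w_\tau=(-q',-p')$. The chain of \cite{mul} starts from $\int uv\,dx$ and has $q_l'=f^l$. A second chain starts from $\int v\,dx$ and has $(p_l,q_l)=(-f^l,0)$. We take the hierarchy to be these two chains together with $\int u\,dx$. Polynomials in $f$ have arbitrary finite jets, so the spanning property holds. The proofs of (A) and (B) therefore apply unchanged.

The family (\ref{DN}) and the family $\F$ determine each other.

\result{D}{The members of $\F$ whose coefficients are polynomial in the derivatives of $u$ and $v$ are exactly the operators (\ref{DN}). Conversely, any skew-adjoint operator that has no explicit dependence on $x$ and is compatible with all the operators (\ref{DN}) belongs to $\F$.}

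Suppose first that (\ref{J2}) is polynomial. Its lower left entry is affine in $u$ and the derivatives of $u$, so the linear part $-v_xBu\pd$ is polynomial by itself. If $B\neq0$, then $B$ has order $r\ge1$, and the leading coefficient of this part is a nonzero multiple of $uv_x^{-r}$. Hence $B=0$. Next, $v_xA$ is polynomial, and so is $v_xC$, the part of the upper left entry that is free of $u$. For an operator of order $r$, these have leading coefficient proportional to $v_x^{1-r}$. So $A$ and $C$ have order at most one, which gives (\ref{DN}).

For the converse, write the operator as $\J[Q]$, and split $Q'[\gamma]$ as $Q_X[\gamma^X]+Q_R[\gamma^R]$. We apply (\ref{compat}) to the operators
\[
P_C(p,q)=(0,Cq),\qquad P_A(p,q)=(Aq,-A^*p),
\]
where $C=m\pd+\pd m$ and $A$ is any field-independent operator of order at most one. A bidifferential operator $U$ is described by its symbol, defined by $U(e^{\xi v},e^{\eta v})=U(\xi,\eta)e^{(\xi+\eta)v}$. Once an identity holds pointwise, we may substitute exponentials into it. We show in five steps that all entries of $Q_X$ and $Q_R$ vanish.

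First, use $P_C$ with $C=\pd$ and the arguments $(p_1,0),(p_2,0),(0,q)$. Only one term of (\ref{compat}) survives, and it gives $Q^{11}_R=0$.

Second, use $P_C$ with $(p,0),(0,q_1),(0,q_2)$, and put $U(q,\gamma)=Q^{12}_R[\gamma]q$. We obtain $U(q_1,Cq_2)=U(q_2,Cq_1)$. For $m=e^{\lambda v}$ this reads
\[
(2\eta+\lambda)\,U(\xi,\eta+\lambda)=(2\xi+\lambda)\,U(\eta,\xi+\lambda).
\]
Setting $\lambda=-2\xi$ shows that $U=0$, so $Q^{12}_R=0$.

Third, use $P_A$ with $A=1$ and $(p_1,0),(p_2,0),(0,q)$. Two terms vanish by the second step, and the remaining one gives $Q^{11}_X=0$.

Fourth, use $P_A$ with $(p,0),(0,q_1),(0,q_2)$. Now put $U(q,\gamma)=Q^{12}_X[\gamma]q$, and define $V$ by $\int q_1Q^{22}_R[\gamma]q_2\,dv=\int\gamma\,V(q_1,q_2)\,dv$. We obtain
\[
A\,V(q_1,q_2)=U(q_1,Aq_2)-U(q_2,Aq_1).
\]
The choices $A=e^{\lambda v}$ and $A=e^{\lambda v}\pd$ give
\begin{align*}
V(\xi,\eta)&=U(\xi,\eta+\lambda)-U(\eta,\xi+\lambda),\\
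(\xi+\eta+\pd)V(\xi,\eta)&=\eta\,U(\xi,\eta+\lambda)-\xi\,U(\eta,\xi+\lambda),
\end{align*}
where $\pd$ acts on the coefficients. Hence $(\eta+\pd)V=(\eta-\xi)U(\xi,\eta+\lambda)$. The left side is free of $\lambda$, so $U=U(\xi)$ and $V=U(\xi)-U(\eta)$. Substituting back gives $(\xi+\pd)U(\xi)=(\eta+\pd)U(\eta)$. If $U\ne0$, the left side has positive degree in $\xi$, which is impossible. Thus $Q^{12}_X=Q^{22}_R=0$.

Fifth, use $P_A$ with $(0,q_1),(0,q_2),(0,q_3)$, and let $V$ be defined in the same way from $Q^{22}_X$. It is antisymmetric. The choices $A=b(v)$ and $A=a(v)\pd$ show that the cyclic sums of $V(\xi_1,\xi_2)$ and of $\xi_3V(\xi_1,\xi_2)$ both vanish. Eliminating $V(\xi_3,\xi_1)$ gives
\[
\frac{V(\xi_1,\xi_2)}{\xi_1-\xi_2}=\frac{V(\xi_2,\xi_3)}{\xi_2-\xi_3}.
\]
The left side is symmetric in $\xi_1,\xi_2$ and independent of $\xi_1$, so it is a function $\kappa$ of the jet variables alone. This means that $Q^{22}_X[\gamma]=-(\kappa\gamma\,\pd+\pd\,\kappa\gamma)$. The absence of explicit $x$ says that $Q_X[1]=0$, so $\kappa=0$.

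The lower left entries vanish by skew-adjointness. Hence $Q$ is field-independent, and (D) is proved.

The classification has two limitations. It concerns differential operators near generic configurations, so it says nothing about nonlocal operators, or about degenerate solutions such as those noted in \cite{fg}. It also concerns the hierarchy, and the single equation admits more structures. If $E$ is any scalar Hamiltonian operator whose coefficients depend on $z$ and the jets of $\Phi$, then ${\rm diag}(\pd_v,E)$ is Hamiltonian and produces (\ref{lin}) from $-\frac12\int v^2Y\,dz$. A classification for the single equation would therefore include that of all scalar Hamiltonian operators, and we have not attempted it.

\end{document}
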